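\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bw}{\mathbf w}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\esssup}{esssup}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}

\title{A vector-valued almost sure invariance principle with polylogarithmic rate for random expanding on average cocycles}
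\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the quenched vector-valued almost sure invariance principle (ASIP) for random expanding on average cocycles with rate $O(\log^5 n)$. Dragi\v cevi\'c, Hafouta and Sedro obtained the rate $O(n^{1/4+\delta})$ under the same hypotheses together with nondegeneracy of the asymptotic covariance, which we do not need. We also replace their scaling condition by a moment condition of arbitrarily small order. The rate is then $O(\log^6 n)$ for bounded observables, and $O(n^{1/p}\log^6 n)$ if the fiberwise supremum of the observable is in $L^p$. Examples show that no rate $o(\log n)$ is possible in general, and that the exponent $1/p$ cannot be lowered.
\end{abstract}

\section{Introduction}
A sequence $A_0,A_1,\ldots$ of centered random vectors satisfies the almost sure invariance principle (ASIP) with rate $s_n$ if it can be coupled with independent centered Gaussian vectors $Z_0,Z_1,\ldots$ so that
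\[
\Big|\sum_{j<n}A_j-\sum_{j<n}Z_j\Big|=O(s_n)\quad\text{almost surely.}
\]
The rate determines down to which scale the partial sums inherit the behaviour of a Gaussian process. For bounded i.i.d.\ summands one can take $s_n=\log n$, by Koml\'os, Major and Tusn\'ady \cite{KMT} in dimension one and by Zaitsev \cite{Z1} in general.

\paragraph{ASIP for deterministic dynamics.}
For Birkhoff sums of a chaotic map, the two general methods stop at the exponent $1/4$. These are martingale approximation (see Cuny and Merlev\`ede \cite{CM}) and Gou\"ezel's spectral method \cite{GO}. The latter covers vector-valued observables and improved the rates of Melbourne and Nicol \cite{MN}.

Better rates are known for \emph{scalar} H\"older observables of Young towers. For exponential tails, Korepanov \cite{Kor} proved the rate $n^\epsilon$, and Cuny, Dedecker, Korepanov and Merlev\`ede \cite{CDKM} proved $\log^2n$. Both papers represent the process as a function of independent variables and build on Berkes, Liu and Wu \cite{BLW}. Merlev\`ede and Rio \cite{MR} reached $\log n$ for bounded scalar functionals of geometrically ergodic Markov chains. For nonstationary vector-valued functions of i.i.d.\ variables, Karmakar and Wu \cite{KW} obtained the rate $n^{1/p}$ in probability. Like Zaitsev's theorem for independent, non-identically distributed vectors \cite{Z2}, their result needs uniform lower bounds for the covariance matrices of blocks.

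\paragraph{ASIP for random dynamics.}
Here one composes maps $T_\omega,T_{\sigma\omega},\ldots$ along a typical orbit of an ergodic base transformation $\sigma$, and the resulting quenched process is not stationary. Under uniform decay of correlations, the quenched ASIP was proved in \cite{DFGTV} for scalar observables and in \cite{DH} for vector-valued ones.

The work closest to ours is that of Dragi\v cevi\'c, Hafouta and Sedro \cite{DHS}. They treat the expanding on average cocycles of Buzzi \cite{Buzzi}, for which correlations decay like $K(\omega)e^{-\lambda n}$ with a possibly unbounded $K$. Under the scaling condition that $K(\omega)\|\psi_\omega\|_{BV}$ is bounded, they obtain the rate $n^{1/4+\delta}$. For a smaller class of scalar observables they obtain $n^{1/4}\log^{3/4+\delta}n$. Related results concern random Young towers \cite{Su}, sequential expanding maps \cite{DoH}, and Markov chains in a mixing random environment \cite{H26}. In the last paper the rate is $n^{1/4+1/p+\epsilon}$ when the fiberwise supremum of the observable is in $L^p$. We know of no earlier result for expanding on average cocycles with an exponent below $1/4$.

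\paragraph{Contributions of the present paper.}
Theorem~\ref{TM} replaces $n^{1/4+\delta}$ by $\log^5n$ in the main theorem of \cite{DHS}, both almost surely and in $L^2$. No hypothesis is added, and the asymptotic covariance may be singular. To our knowledge, a polylogarithmic rate for vector-valued $BV$ observables is new even for a single piecewise expanding map. Theorem~\ref{TB} only requires $K(\omega)\|\psi_\omega\|_{BV}$ to have a finite moment of some positive order.

Two features of the problem prevent us from using the methods above. The axioms on the variation provide no coding by independent variables. Moreover, since $\sigma$ is only ergodic, the covariance may degenerate, in varying directions, over stretches of time much longer than any power of $\log n$.

We instead couple a whole block of the trajectory at once, as a single vector of high dimension. We add a Gaussian noise whose partial sums are of polylogarithmic size, and we transport the noisy vector to a Gaussian one along a flow. The main new step is the choice of the noise (Lemma~\ref{noise}). Its inverse covariance solves a fixed point equation built from the cumulants of the process. This makes the relevant components of the velocity small without any lower bound on covariances. To make this possible, we first split the martingale part of the process into uncorrelated variables with values in $\{0,\pm1\}$.

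Several tools are borrowed. Bounding a transport distance by the velocity of a Gaussian interpolation is an idea of Otto and Villani \cite{OV}. It was combined with Stein's method by Ledoux, Nourdin and Peccati \cite{LNP}, and with Hermite expansions by Bonis \cite{Bonis}, whose argument is the closest to Section~\ref{SG}. The cumulant form of Stein's identity goes back to Barbour \cite{Bar}. Section~\ref{SP} uses the centered moments of \cite{SS} and an induction in the style of Dobrushin \cite{Dob}. Partial sums are encoded by the dyadic device of Rademacher and Menshov, in the form of a matrix factorization as in discrepancy theory \cite{MNT}. The martingale decomposition is Gordin's, as used in \cite[Section 3]{DHS}.

\paragraph{Comments and open problems.}
We do not reach the rate $\log n$, which is the lower bound of Appendix A, and we do not expect the exponents $5$ and $6$ to be optimal. For scalar H\"older observables of a single Young tower with exponential tails, the rate of \cite{CDKM} remains better than ours. Some assumption relating $\psi$ to $K$ is unavoidable, since the variance can otherwise grow superlinearly \cite[Appendix A]{DHS}.

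\section{A vector-valued ASIP via Gaussian transport}
\subsection{Preliminaries}
Let $(X,\mathcal G,m)$ be a probability space with a notion of variation satisfying conditions (V1)--(V9) of \cite{DHS}. We use only the following facts. The complex functions $h\in L^1(m)$ with $\var(h)<\infty$ form a Banach space $BV$ with norm $\|h\|_{BV}=\|h\|_1+\var(h)$. The variation is a seminorm on $BV$ which vanishes on constants, and
\begin{equation}\label{V}
\begin{gathered}
\|h\|_\infty\le C_{\var}\|h\|_{BV},\qquad
\var(fh)\le\|f\|_\infty\var(h)+\|h\|_\infty\var(f),\\
\var(e^{\ii f})\le\var(f)\quad\text{for real }f.
\end{gathered}
\end{equation}
In particular, multiplication is continuous on $BV$. For $\R^d$-valued $h$ we put $\|h\|_{BV}=\sum_i\|h^i\|_{BV}$, and $\|h\|_\infty$ is the essential supremum of the Euclidean norm $|h|$.

Let $\sigma$ be an invertible ergodic measure-preserving transformation of $(\Omega,\mathcal F,\mathbb P)$, and let $(T_\omega)$ be a measurable family of nonsingular maps of $X$. Write $T_\omega^n=T_{\sigma^{n-1}\omega}\circ\dots\circ T_\omega$, and let $\mathcal L_\omega^n$ be the transfer operator of $T_\omega^n$ with respect to $m$.

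\begin{definition}\label{mix}
The cocycle is \emph{exponentially mixing} if there are a measurable family of probability measures $d\mu_\omega=v_\omega\,dm$ with $v_\omega>0$ and $(T_\omega)_*\mu_\omega=\mu_{\sigma\omega}$, a number $\lambda>0$ and a random variable $K\colon\Omega\to[1,\infty)$ such that the operators $L_\omega^nh=\mathcal L_\omega^n(hv_\omega)/v_{\sigma^n\omega}$ satisfy
\begin{equation}\label{dec}
\Big\|L_\omega^nh-\int h\,d\mu_\omega\Big\|_{BV}\le K(\omega)e^{-\lambda n}\|h\|_{BV}
\end{equation}
for $\mathbb P$-a.e.\ $\omega$, all $n\ge0$ and all $h\in BV$.
\end{definition}

\begin{example}\label{good}
Every good cocycle in the sense of \cite[Definition 3]{DHS} is exponentially mixing, with the same $K$ as in the main theorem \cite[Theorem 10]{DHS}. Indeed, the positive densities are given by \cite[Theorem 13]{DHS}, and \eqref{dec} follows at once from the first two assertions of \cite[Lemma 16]{DHS}. This covers the expanding on average cocycles of Lasota--Yorke maps, of smooth circle maps and of multidimensional piecewise affine maps described there.
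\end{example}

We reserve $\mathbb P$ for the base, and write $\Prob$ and $\E$ for all other probabilities and expectations. New random vectors are always constructed as measurable functions of the existing variables and of a fresh independent uniform variable. This allows sampling from any conditional law. We will use two classical results.

\begin{lemma}[Hypercontractivity, see {\cite[Chapters 3 and 5]{Jan}}]\label{hyp}
Let $g,g'$ be independent standard Gaussian vectors, and let $\mathsf T$ be a real symmetric $k$-tensor with Euclidean norm $|\mathsf T|$. Then $P=\E[\mathsf T\cdot(g+\ii g')^{\otimes k}\mid g]$ is a real element of the $k$-th Wiener chaos, and for $p\ge2$,
\[
\|P\|_{L^p}\le(p-1)^{k/2}\sqrt{k!}\,|\mathsf T|\le(kp)^{k/2}|\mathsf T|.
\]
\end{lemma}

\begin{lemma}[Berbee \cite{Ber}]\label{berbee}
Suppose that the conditional law of a random vector $W$ given a random element $x$ is almost surely within $\epsilon$ of the law of $W$ in total variation. Then there is $W^*$, independent of $x$ and distributed as $W$, with $\Prob(W^*\ne W)\le\epsilon$.
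\end{lemma}

\subsection{Statement of the main result}
A \emph{centered observable} is a measurable $\psi\colon\Omega\times X\to\R^d$ such that $\psi_\omega=\psi(\omega,\cdot)$ has coordinates in $BV$ and $\int\psi_\omega\,d\mu_\omega=0$ for $\mathbb P$-a.e.\ $\omega$. We regard $S_n^\omega=\sum_{j<n}\psi_{\sigma^j\omega}\circ T_\omega^j$ as a random vector on $(X,\mu_\omega)$. Put
\begin{equation}\label{chi}
\chi_\omega=\sum_{k\ge1}L^k_{\sigma^{-k}\omega}\psi_{\sigma^{-k}\omega},\qquad
\phi_\omega=\psi_\omega+\chi_\omega,\qquad
\Sigma_\omega^2=\Cov_{\mu_\omega}\big(\phi_\omega-\chi_{\sigma\omega}\circ T_\omega\big).
\end{equation}
By \eqref{dec}, the series converges in $BV$ under the hypotheses of each of our theorems.

\begin{theorem}\label{TM}
Consider an exponentially mixing cocycle, for instance a good one, and a centered observable $\psi\colon\Omega\times X\to\R^d$ such that
\begin{equation}\label{scal}
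M:=\esssup_{\omega}K(\omega)\|\psi_\omega\|_{BV}<\infty.
\end{equation}
There is $C=C(d,\lambda,C_{\var},M)$ such that the following holds for $\mathbb P$-a.e.\ $\omega$.
\begin{enumerate}
\item We have $\Cov(S_n^\omega)=\sum_{j<n}\Sigma^2_{\sigma^j\omega}+O(1)$ as $n\to\infty$. In particular, $\frac1n\Cov(S_n^\omega)$ converges to $\Sigma^2=\int\Sigma_\omega^2\,d\mathbb P$.
\item On $(X\times[0,1],\mu_\omega\times\mathrm{Leb})$ there are independent vectors $Z_j\sim\mathcal N(0,\Sigma^2_{\sigma^j\omega})$, $j\ge0$, such that
\begin{equation}\label{Delta}
\Delta_n:=\max_{k\le n}\Big|S_k^\omega-\sum_{j<k}Z_j\Big|
\end{equation}
satisfies
\[
\limsup_{n\to\infty}\frac{\Delta_n}{\log^5n}\le C\quad\text{almost surely},\qquad
\|\Delta_n\|_{L^2}\le C\log^5n\quad\text{for }n\ge2.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{scal} is the scaling condition of \cite[Theorem 10]{DHS}. For positive definite $\Sigma^2$, that theorem bounds the almost sure error and the $L^2$ error by $O(n^{1/4+\delta})$, and the difference of the covariances by $O(n^{1/2+\delta})$. These three bounds become $O(\log^5n)$, $O(\log^5n)$ and $O(1)$. If $\Omega$ is a point, the $Z_j$ are i.i.d., and the approximation is by a Brownian motion with covariance $\Sigma^2$.
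\end{remark}

Throughout the proof, $N$ is a large parameter and $\ell=\log N$.

\subsection{Proof of Theorem~\ref{TM}: a Gaussian coupling in high dimension}\label{SG}
For a finite set $A$ and $\delta>0$, let $\mathcal A$ be the commutative Banach algebra of real power series $a=\sum_\nu a_\nu t^\nu$ in the variables $t=(t_\alpha)_{\alpha\in A}$ with
\[
\|a\|=\sum_\nu|a_\nu|\delta^{|\nu|}<\infty.
\]
Inequalities between symmetric matrices are inequalities between quadratic forms.

\begin{proposition}\label{PG}
For every $C_0\ge1$ there are $C$ and $N_0$ with the following property. Let $N\ge N_0$, $\delta=1/(C_0\ell^2)$ and $|A|\le N^{C_0}$. Let $\xi$ be a centered random vector taking finitely many values in $[-1,1]^A$, with covariance $V=\diag(p_\alpha)$, $p_\alpha>0$. Let $x$ be a random element on the same space. Put $\Xi(t)=\E e^{t\cdot\xi}$, and assume that
\begin{enumerate}
\item[(G1)] $\Xi$ is invertible in $\mathcal A$, and $\|\partial_\alpha\Xi/\Xi\|\le C_0p_\alpha$ for all $\alpha$;
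\item[(G2)] $\sum_{\beta,\beta'}|\E\xi_\alpha\xi_\beta\xi_{\beta'}|\le C_0\ell^2p_\alpha$ for all $\alpha$;
\item[(G3)] $\|\E[e^{t\cdot\xi}\mid x]/\Xi-1\|\le N^{-4}$ almost surely.
\end{enumerate}
Let $B_0\ge0$ be a matrix with diagonal entries at most $1$, and let $\mathcal U\subset\R^A$ be a set of at most $N^{C_0}$ vectors $u$ with $uu^T\le B_0$. Then there is $G\sim\mathcal N(0,V)$, independent of $x$, such that
\[
\Prob\Big(\max_{u\in\mathcal U}|u\cdot(\xi-G)|>C\ell^4\Big)\le CN^{-4}.
\]
\end{proposition}

In this subsection constants depend only on $C_0$. Set
\[
s_0=\ell^7,\qquad k_*=\lceil2(C_0+5)\ell\rceil,\qquad\epsilon_0=N^{-C_0-5},
\]
so that $2^{-k_*}\le\epsilon_0$. Since $\xi$ is centered and $V$ is diagonal, we can write
\[
\Phi_\alpha(t):=\frac{\partial_\alpha\Xi(t)}{p_\alpha\Xi(t)}=t_\alpha+\sum_{k\ge2}(\mathsf R_kt^{\otimes k})_\alpha,
\]
where $\mathsf R_k$ is a real $A\times A^k$ matrix whose rows are symmetric tensors. The entries of $\mathsf R_2$ are $\E\xi_\alpha\xi_\beta\xi_{\beta'}/(2p_\alpha)$. By (G2) and (G1), each row of $\mathsf R_k$ has absolute sum at most $r_k$, where
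\[
r_2=C_0\ell^2,\qquad r_k=C_0\delta^{-k}\quad(k\ge3).
\]
Put $R(t)=\sum_{k=2}^{k_*}\mathsf R_kt^{\otimes k}$. We begin by choosing the noise.

\begin{lemma}\label{noise}
There is a positive definite matrix $B\ge B_0/4$, with diagonal entries at most $1$, whose square root $S$ satisfies
\[
\|S^{-1}\mathsf R_kS^{\otimes k}\|_{\mathrm{op}}\le2^{k/2}r_k\qquad(2\le k\le k_*).
\]
\end{lemma}

\begin{proof}
The positive semidefinite matrices with diagonal entries at most $1$ form a compact convex set. If $B$ belongs to it, all entries of $B^{\otimes k}$ have modulus at most $1$. Hence $\mathsf R_kB^{\otimes k}\mathsf R_k^T$ is positive semidefinite with diagonal entries at most $r_k^2$. The continuous map
\[
B\longmapsto\frac14I+\frac14B_0+\sum_{k=2}^{k_*}2^{-k}r_k^{-2}\,\mathsf R_kB^{\otimes k}\mathsf R_k^T
\]
therefore preserves this set, and it has a fixed point $B$ by Brouwer's theorem. This $B$ dominates each summand. Multiplying $\mathsf R_kB^{\otimes k}\mathsf R_k^T\le2^kr_k^2B$ by $S^{-1}$ on both sides gives the claim.
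\end{proof}

Let $\gamma_s$ be the density of $\mathcal N(0,sB^{-1})$. The next lemma is an approximate integration by parts formula for $\xi$.

\begin{lemma}\label{stein}
Let $s\ge s_0/2$, let $f$ be measurable with $|f|\le1$, and put $F=f*\gamma_s$. Then
\begin{equation}\label{ibp}
\big|\E[\xi_\alpha F(\xi)]-p_\alpha\E[(\partial_\alpha F+R_\alpha(\partial)F)(\xi)]\big|\le C\epsilon_0.
\end{equation}
Moreover, outside a null set that does not depend on $f$,
\begin{equation}\label{tv}
\big|\E[F(\xi)\mid x]-\E F(\xi)\big|\le CN^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
We first approximate $\gamma_{s/2}$ by a band-limited function. The squared modulus of the unitary Fourier transform of $\sqrt{\gamma_{s/2}}$ is the density of $\mathcal N(0,B/(2s))$. Each coordinate of this law has variance at most $1/s_0$, so its mass outside $[-\delta/4,\delta/4]^A$ is at most
\[
2N^{C_0}e^{-s_0\delta^2/32}=2N^{C_0}e^{-\ell^3/(32C_0^2)}\le\epsilon_0^2/4.
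\]
Let $\zeta$ be the real function obtained from $\sqrt{\gamma_{s/2}}$ by restricting its Fourier transform to this cube. By Plancherel's theorem, $\|\zeta-\sqrt{\gamma_{s/2}}\|_2\le\epsilon_0/2$ and $\|\partial^\nu\zeta\|_2\le(\delta/4)^{|\nu|}$ for all $\nu$. The Cauchy--Schwarz inequality and the Leibniz rule give
\[
\|\zeta^2-\gamma_{s/2}\|_1\le\epsilon_0,\qquad\|\partial^\nu(\zeta^2)\|_1\le(\delta/2)^{|\nu|}.
\]
Next, $\|\partial_\alpha\gamma_r\|_1\le(B_{\alpha\alpha}/r)^{1/2}$ for all $r>0$. Writing $\gamma_{s/2}$ as a convolution of $|\nu|$ equal factors, we get $\|\partial^\nu\gamma_{s/2}\|_1\le(2|\nu|/s)^{|\nu|/2}\le\delta^{|\nu|}$ for $|\nu|\le k_*$. Thus $\tilde F=f*\gamma_{s/2}*\zeta^2$ satisfies
\begin{equation}\label{Ft}
\|\partial^\nu\tilde F\|_\infty\le(\delta/2)^{|\nu|}\ \text{ for all }\nu,\qquad
\|\partial^\nu(F-\tilde F)\|_\infty\le\epsilon_0\delta^{|\nu|}\ \text{ for }|\nu|\le k_*.
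\end{equation}

Consider the Banach space of smooth functions $H$ with finite norm $\sup_\nu\delta^{-|\nu|}\|\partial^\nu H\|_\infty$. The map $a\mapsto a(\partial)$ is a homomorphism from $\mathcal A$ to the operators on this space, and $a(\partial)$ has norm at most $\|a\|$. By Taylor's formula, $e^{y\cdot\partial}H=H(\cdot+y)$. Hence $\E H(\xi)=(\Xi(\partial)H)(0)$ and $\E[\xi_\alpha H(\xi)]=((\partial_\alpha\Xi)(\partial)H)(0)$. Since $\partial_\alpha\Xi=p_\alpha\Xi\Phi_\alpha$, we obtain the exact identity
\[
\E[\xi_\alpha\tilde F(\xi)]=p_\alpha\E[(\Phi_\alpha(\partial)\tilde F)(\xi)].
\]
By \eqref{Ft} and $\|\Phi_\alpha\|\le C_0$, the terms of degree greater than $k_*$ contribute at most $C_02^{-k_*}$. Replacing $\tilde F$ by $F$ in the remaining terms costs at most $(1+C_0)\epsilon_0$. This proves \eqref{ibp}.

Similarly, with $a=\E[e^{t\cdot\xi}\mid x]/\Xi-1$, we have $\E[\tilde F(\xi)\mid x]-\E\tilde F(\xi)=(\Xi(\partial)a(\partial)\tilde F)(0)$. This is the integral of $a(\partial)\tilde F$ against the law of $\xi$, so its modulus is at most $\|a\|$. Now \eqref{tv} follows from (G3) and \eqref{Ft}.
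\end{proof}

Let $g,g'$ be standard Gaussian vectors in $\R^A$, independent of each other and of $(\xi,x)$. For $s\ge s_0$ define
\[
\Gamma=SVS,\qquad U_s=(\Gamma+s_0)^{1/2}(\Gamma+s)^{-1/2},\qquad W_s=U_s(S\xi+\sqrt s\,g).
\]
The matrices $\Gamma$, $U_s$ and $\dot U_s=-\frac12U_s(\Gamma+s)^{-1}$ are symmetric and commute. We show that the law of $W_s$ is, up to a small error, transported by the velocity
\[
Y_s=\dot U_s\Gamma S^{-1}\,\E\big[R\big(S(g+\ii g')/\sqrt s\big)\,\big|\,g\big].
\]

\begin{lemma}\label{vel}
For $f\in C_c^\infty(\R^A)$ and $s\ge s_0$,
\begin{equation}\label{cont}
\Big|\frac d{ds}\E f(W_s)-\E[\nabla f(W_s)\cdot Y_s]\Big|\le CN^{-5}s^{-3/2}\|f\|_\infty.
\end{equation}
For every unit vector $v\in\R^A$,
\begin{equation}\label{length}
\int_{s_0}^\infty\|v\cdot Y_s\|_{L^\ell}\,ds\le C\ell^4.
\end{equation}
\end{lemma}

\begin{proof}
Let $(e_\alpha)$ be the standard basis, and put
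\[
F_\alpha(y)=\E\big[\nabla f(U_s(Sy+\sqrt s\,g))\cdot\dot U_sSe_\alpha\big].
\]
Differentiating and integrating by parts in $g$, we find
\begin{equation}\label{der}
\frac d{ds}\E f(W_s)=\sum_\alpha\E[\xi_\alpha F_\alpha(\xi)]+\E\tr\big[\nabla^2f(W_s)(s\dot U_s+\tfrac12U_s)U_s\big].
\end{equation}
The vector $\sqrt s\,S^{-1}g$ has density $\gamma_s$. Splitting it into two independent halves and integrating by parts in one of them, we get $F_\alpha=f_\alpha*\gamma_{s/2}$ with
\[
f_\alpha(y)=\sqrt{2/s}\;\E\big[f(U_s(Sy+\sqrt{s/2}\,g))\;g\cdot U_s^{-1}\dot U_sSe_\alpha\big].
\]
As $|Se_\alpha|\le1$ and $\|U_s^{-1}\dot U_s\|_{\mathrm{op}}\le1/(2s)$, we have $\|f_\alpha\|_\infty\le s^{-3/2}\|f\|_\infty$. By \eqref{ibp}, the sum in \eqref{der} equals
\[
\sum_\alpha p_\alpha\E[\partial_\alpha F_\alpha(\xi)]+\sum_\alpha p_\alpha\E[(R_\alpha(\partial)F_\alpha)(\xi)]
\]
up to an error of at most $C|A|\epsilon_0s^{-3/2}\|f\|_\infty$. The first of these sums is $\E\tr[\nabla^2f(W_s)\dot U_s\Gamma U_s]$. It cancels the trace in \eqref{der}, because $\dot U_s(\Gamma+s)+\frac12U_s=0$.

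For the second sum, shift the variable $g$. For bounded $h$ and $z\in\R^A$ this gives
\[
\E h(S(y+z)+\sqrt s\,g)=\E\big[h(Sy+\sqrt s\,g)\,e^{z\cdot S(g+\ii g')/\sqrt s}\big].
\]
Applying $R_\alpha(\partial)$ thus amounts to inserting the factor $R_\alpha(S(g+\ii g')/\sqrt s)$. Since $\dot U_sSV=\dot U_s\Gamma S^{-1}$, the second sum equals $\E[\nabla f(W_s)\cdot Y_s]$. This proves \eqref{cont}.

We have $\|U_s\|_{\mathrm{op}}\le1$ and $\|\Gamma\|_{\mathrm{op}}\le\tr(VB)\le N^{C_0}$. Hence $\|\dot U_s\Gamma\|_{\mathrm{op}}\le\min(1,N^{C_0}/s)$. Lemmas~\ref{hyp} and~\ref{noise} now give
\[
\|v\cdot Y_s\|_{L^\ell}\le\min(1,N^{C_0}/s)\sum_{k=2}^{k_*}r_k\Big(\frac{2k\ell}s\Big)^{k/2}.
\]
The term $k=2$ has integral at most $C\ell^3\int_1^\infty\min(1,N^{C_0}/s)\,ds/s\le C\ell^4$. For $k\ge3$ we use $\int_{s_0}^\infty s^{-k/2}ds\le2s_0^{1-k/2}$. These terms contribute at most
\[
2C_0\ell^7\sum_{k=3}^{k_*}\Big(\frac{2C_0^2k}{\ell^2}\Big)^{k/2}.
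\]
The ratio of consecutive terms is at most $C\ell^{-1/2}\le1/2$, so this is at most $C\ell^7\ell^{-3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PG}]
Let $\rho_s>0$ be the density of $W_s$, and let $\bar Y_s(w)=\E[Y_s\mid W_s=w]$. Since $\xi$ takes finitely many values, $\rho_s$ and $\rho_s\bar Y_s$ are finite sums of polynomials times nondegenerate Gaussian densities, and they depend smoothly on $s$. By \eqref{cont},
\[
\int_{s_0}^\infty\|\partial_s\rho_s+\dive(\rho_s\bar Y_s)\|_1\,ds\le CN^{-5}.
\]
As $s\to\infty$, we have $U_s\to0$ and $\sqrt s\,U_s\to(\Gamma+s_0)^{1/2}$. We can therefore fix $s_1>s_0$ such that the law of $W_{s_1}$ is within $N^{-5}$ of $\mathcal N(0,\Gamma+s_0)$ in total variation. On $[s_0,s_1]$, the field $\rho_s\bar Y_s$ and its derivatives have uniform Gaussian decay. So a sufficiently dilated cutoff $\theta\in C_c^\infty(\R^A;[0,1])$ gives
\[
\int_{s_0}^{s_1}\|\mathcal E_s\|_1\,ds\le CN^{-5},\qquad\text{where }\mathcal E_s=\partial_s\rho_s+\dive(\rho_s\theta\bar Y_s).
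\]

Let $\Theta_s$ be the flow of the smooth compactly supported field $\theta\bar Y_s$, with $\Theta_{s_0}$ the identity. The functions $q_s=(\rho_s\circ\Theta_s)\det D\Theta_s$ satisfy $\partial_sq_s=(\mathcal E_s\circ\Theta_s)\det D\Theta_s$. Thus $q=\min_{s_0\le s\le s_1}q_s$ has integral at least $1-CN^{-5}$. Moreover, the image of $q\,dw$ under $\Theta_s$ is dominated by $\rho_s\,dw$ for every $s$. By the inequalities of Minkowski and Jensen and by \eqref{length}, every unit vector $v$ satisfies
\[
\Big(\int|v\cdot(\Theta_{s_1}(w)-w)|^\ell q(w)\,dw\Big)^{1/\ell}\le\int_{s_0}^{s_1}\|v\cdot\bar Y_s(W_s)\|_{L^\ell}\,ds\le C\ell^4.
\]
Take the image of $q\,dw$ under $w\mapsto(w,\Theta_{s_1}(w))$. Complete it to a coupling of $\rho_{s_0}$ and $\rho_{s_1}$ by coupling the leftover masses arbitrarily. Then modify the second coordinate, on an event of probability at most $N^{-5}$, so that it has law $\mathcal N(0,\Gamma+s_0)$. Call the resulting pair $(W,W')$.

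For $u\in\mathcal U$ we have $uu^T\le4B$, that is, $|S^{-1}u|\le2$. By Markov's inequality, a variable exceeds $e^{C_0+4}$ times its $L^\ell$ norm with probability at most $N^{-C_0-4}$. A union bound gives
\begin{equation}\label{WW}
\Prob\Big(\max_{u\in\mathcal U}|S^{-1}u\cdot(W-W')|>C\ell^4\Big)\le CN^{-4}.
\end{equation}

By \eqref{tv} with $s=s_0$ and Lemma~\ref{berbee}, we can realize $W$ so that it is independent of $x$ and equals $W_{s_0}=S\xi+\sqrt{s_0}\,g$ outside an event of probability $CN^{-4}$. Sample $W'$ given $W$. Then sample $(G,g'')$ given $W'$, so that $W'=SG+\sqrt{s_0}\,g''$ with independent $G\sim\mathcal N(0,V)$ and $g''\sim\mathcal N(0,I)$. The vector $G$ is independent of $x$. On the event $\{W=W_{s_0}\}$,
\[
u\cdot(\xi-G)=S^{-1}u\cdot\big(W-W'-\sqrt{s_0}\,g+\sqrt{s_0}\,g''\big).
\]
We conclude by \eqref{WW} and the Gaussian tail bound, since $\sqrt{s_0\ell}=\ell^4$.
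\end{proof}

\subsection{Proof of Theorem~\ref{TM}: symmetrization of martingale differences}\label{SS}
Here and in Section~\ref{SP} we work with a finite sequence of maps, and constants depend only on $d$, $\lambda$ and $C_{\var}$.

Let $\mu_0,\dots,\mu_n$ be probability measures equivalent to $m$, and let $T_j\colon X\to X$ satisfy $(T_j)_*\mu_j=\mu_{j+1}$. Let $x_0$ have law $\mu_0$, and put $x_{j+1}=T_jx_j$. The normalized transfer operator $L_j$ is characterized by $\E[h(x_j)\mid x_{j+1}]=L_jh(x_{j+1})$. For $i\le j$ put
\[
L_{i,j}=L_{j-1}\cdots L_i,\qquad Q_{i,j}h=L_{i,j}h-\mu_i(h)\one,
\]
where $L_{i,i}$ is the identity. Given $\phi_j\colon X\to\R^d$ for $0\le j<n$, let
\[
m_j=\phi_j(x_j)-L_j\phi_j(x_{j+1}).
\]
These are reversed martingale differences, and in particular they are uncorrelated. Our next goal is the following finite-time result.

\begin{proposition}\label{PF}
There are $C$ and $N_0$ with the following property. Let $N\ge\max(n,N_0)$, and suppose that
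\begin{equation}\label{seq}
\|Q_{i,j}\|_{BV}\le Ne^{-\lambda(j-i)},\qquad\|\phi_j\|_\infty\le1,\qquad\|\phi_j\|_{BV}\le N
\end{equation}
for all admissible indices. Then there are independent $Z_j\sim\mathcal N(0,\Cov m_j)$ such that $(Z_j)_{j<n}$ is independent of $x_n$ and
\[
\Prob\Big(\max_{k\le n}\Big|\sum_{j<k}(m_j-Z_j)\Big|>C\ell^5\Big)\le CN^{-4}.
\]
\end{proposition}

We now construct the vector $\xi$ to which Proposition~\ref{PG} will be applied. Put
\[
J=\lceil8\log_2N\rceil,\qquad\eta=N^{-5},\qquad n_*=\lceil8\ell^2/\lambda\rceil.
\]
Let $\pi_j(x_{j+1},\cdot)$ be the conditional law of $y_{j,1}:=\phi_j(x_j)$ given $x_{j+1}$. Conditionally on $x_0$, sample $y_{j,2},\dots,y_{j,2^J}$ from $\pi_j(x_{j+1},\cdot)$, independently over both indices. Let $\bar y_{j,k}$ be the average of $y_{j,1},\dots,y_{j,2^k}$, and put
\[
D_{j,k}=\bar y_{j,k-1}-\bar y_{j,k}=2^{-k}\Big(\sum_{r\le2^{k-1}}y_{j,r}-\sum_{2^{k-1}<r\le2^k}y_{j,r}\Big),\qquad1\le k\le J.
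\]
Note that $|D_{j,k}|\le1$.

Next we round these vectors at random. Fix an even nonnegative $\Lambda\in C_c^\infty((-1,1)^d)$ with $\sum_{z\in\Z^d}\Lambda(\cdot-z)=1$. Given all the preceding variables, and independently for different $(j,k)$, let $\hat D_{j,k}$ equal $b\in\eta\Z^d$ with probability $\Lambda((D_{j,k}-b)/\eta)$. Then $|\hat D_{j,k}-D_{j,k}|\le\eta\sqrt d\le1$.

Choose one representative $b$ from each pair $\{b,-b\}$ of nonzero points of $\eta\Z^d$ with $|b|\le2$. For $\alpha=(j,k,b)$ put
\[
\xi_\alpha=\one\{\hat D_{j,k}=b\}-\one\{\hat D_{j,k}=-b\},\qquad p_\alpha=\E\xi_\alpha^2=\E|\xi_\alpha|,\qquad b_\alpha=b.
\]
For $j<n-n_*$, let $A_j$ be the set of those $\alpha=(j,k,b)$ for which $p_\alpha\ge N^{-5d-9}$. For $j\ge n-n_*$, let $A_j=\emptyset$. Put $A=\bigcup_jA_j$, $\xi=(\xi_\alpha)_{\alpha\in A}$ and $\hat m_j=\sum_{\alpha\in A_j}b_\alpha\xi_\alpha$. Then
\begin{equation}\label{basic}
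|A|\le N^C,\qquad p_\alpha\ge N^{-C}\ \ (\alpha\in A),\qquad\sum_{\alpha\in A_j}|\xi_\alpha|\le J.
\end{equation}

\begin{lemma}\label{sym}
Every nonempty product of variables $\xi_\alpha$ with distinct indices has mean zero. Moreover, $\|m_j-\hat m_j\|_{L^2}\le CN^{-4}$ for $j<n-n_*$.
\end{lemma}

\begin{proof}
If two of the indices share the pair $(j,k)$, the product vanishes. Otherwise, let $(j,k)$ be the lexicographically least pair that occurs. Condition on $x_{j+1}$ and on all auxiliary variables with time index greater than $j$. The vectors $y_{j,1},\dots,y_{j,2^J}$ are then i.i.d. Exchanging the two halves of $(y_{j,r})_{r\le2^k}$ changes the sign of $D_{j,k}$ and preserves $D_{j,k'}$ for $k'>k$. Since $\Lambda$ is even, the product has a symmetric law.

For the second claim, note that $m_j-\sum_kD_{j,k}=\bar y_{j,J}-L_j\phi_j(x_{j+1})$ has $L^2$ norm at most $2^{-J/2}\le N^{-4}$. Rounding changes $\sum_kD_{j,k}$ by at most $J\eta\sqrt d$. Finally, $\sum_k\hat D_{j,k}-\hat m_j$ is the sum of $b_\alpha\xi_\alpha$ over the discarded triples, of which there are at most $CJN^{5d}$. By orthogonality, its squared $L^2$ norm is at most $CJN^{-9}$.
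\end{proof}

A \emph{word} at time $j$ is a tuple $w=(\alpha_1,\dots,\alpha_l)\in A_j^l$ of length $|w|=l\ge1$; repetitions are allowed. Put $\xi_w=\prod_i\xi_{\alpha_i}$ and $t^w=\prod_it_{\alpha_i}$. By construction, $\E[\xi_w\mid x_0]=f_w(x_j)$ for some bounded function $f_w$. Define
\[
P_wh=L_j(f_wh).
\]

\begin{lemma}\label{Pw}
We have $\|P_w\|_{BV}\le N^{C|w|}$.
\end{lemma}

\begin{proof}
Group the letters of $w$ by their level $k$, and average over the rounding. This turns $\xi_w$ into a product of at most $|w|$ factors $F_k(D_{j,k})$. Each $F_k$ is a sum of at most two functions $\pm\Lambda((\cdot-b)/\eta)$. So it is supported in $(-\pi,\pi)^d$, and its derivatives up to order $d+3$ are bounded by $N^C$. On this cube it has a Fourier series
\[
F_k(y)=\sum_{\theta\in\Z^d}\hat F_k(\theta)e^{\ii\theta\cdot y},\qquad\sum_\theta|\hat F_k(\theta)|(1+|\theta|)^2\le N^C.
\]
For given frequencies $(\theta_k)$, write $\sum_k\theta_k\cdot D_{j,k}=\sum_{r\le2^J}a_r\cdot y_{j,r}$, where $|a_r|\le\sum_k|\theta_k|$. Replacing $\xi_w$ by $\exp(\ii\sum_k\theta_k\cdot D_{j,k})$ in the definition of $P_w$ gives the operator
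\[
h\longmapsto L_j(e^{\ii a_1\cdot\phi_j}h)\prod_{r=2}^{2^J}L_j(e^{\ii a_r\cdot\phi_j}).
\]
By \eqref{V} and \eqref{seq}, $\|e^{\ii a\cdot\phi_j}\|_{BV}\le1+|a|N$ and $\|L_j\|_{BV}\le N+C_{\var}$. Each factor with $r\ge2$ has modulus at most $1$, so the variation of their product is at most the sum of their variations. As $2^J\le2N^8$, the operator has norm at most $N^C\prod_k(1+|\theta_k|)^2$. Summing over the frequencies proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{TM}: perturbation estimates}\label{SP}
We now verify (G1)--(G3) with $x=x_n$. The operators $P_w$ are large on $BV$ but bounded on $L^\infty$, and we interpolate between the two bounds. Put $\kappa=\lambda/(4\ell)$; we may assume $\kappa\le1$.

A \emph{chain} is a sequence $\bw=(w_1,\dots,w_k)$ of words at times $j_1<\dots<j_k$. Its \emph{shape} is the list of these times and of the lengths $|w_i|$. Put $t^{[\bw]}=\prod_it^{w_i}/|w_i|!$ and
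\[
h_\bw=P_{w_k}Q_{j_{k-1}+1,j_k}P_{w_{k-1}}\cdots Q_{j_1+1,j_2}P_{w_1}\one,\qquad c(\bw)=\mu_{j_k+1}(h_\bw).
\]
Variables with different time indices are conditionally independent given $x_0$. Therefore
\begin{equation}\label{prod}
\E[\xi_{w_1}\cdots\xi_{w_k}\mid x_n]=\big(L_{j_k+1,n}P_{w_k}L_{j_{k-1}+1,j_k}\cdots L_{j_1+1,j_2}P_{w_1}\one\big)(x_n).
\end{equation}

\begin{lemma}\label{chain}
There is a constant $C_1$ such that the sums over all chains of a given shape, with total length $l=\sum_i|w_i|$, satisfy
\begin{align}
\sum_\bw|Q_{j_k+1,n}h_\bw|&\le(C_1J)^le^{-4\kappa(n-j_1)}\quad\text{a.e.},\label{ca}\\
\sum_\bw|c(\bw)|&\le(C_1J)^le^{-4\kappa(j_k-j_1)}.\label{cb}
\end{align}
If the sum in \eqref{cb} is restricted to the chains having a given letter $\alpha$ at a given position, then the bound holds with the additional factor $p_\alpha/J$.
\end{lemma}

\begin{proof}
We have $|Q_{i,j}h|\le L_{i,j}|h|+\mu_i(|h|)$. The positive operator on the right has norm $2$ on $L^\infty$, and also from $L^1(\mu_i)$ to $L^1(\mu_j)$. By \eqref{basic}, $\sum_{w\in A_j^r}|P_wh|\le J^rL_j|h|$.

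If one position of $w$ is fixed to be $\alpha$, the last bound becomes $J^{r-1}L_j(f_{(\alpha,\alpha)}|h|)$, because $|\xi_\alpha|=\xi_\alpha^2$. As an operator from $L^\infty$ to $L^1(\mu_{j+1})$, this has norm $J^{r-1}p_\alpha$. We use $L^\infty$ bounds before the fixed letter and $L^1$ bounds after it. This shows that the restricted sum is at most $\mathcal W=2^lJ^{l-1}p_\alpha$.

On the other hand, there are at most $N^{Cl}$ chains of the given shape. By Lemma~\ref{Pw} and \eqref{seq}, each has $\|h_\bw\|_{BV}\le N^{Cl}e^{-\lambda(j_k-j_1)}$. Since $\mathcal W\ge p_\alpha\ge N^{-C}$, there is a constant $C_2$ such that the restricted sum is at most
\[
\mathcal W\min\big(1,N^{C_2l}e^{-\lambda(j_k-j_1)}\big)\le\mathcal W\big(N^{C_2l}e^{-\lambda(j_k-j_1)}\big)^{1/\ell}=\mathcal We^{C_2l}e^{-4\kappa(j_k-j_1)}.
\]
This is the last assertion. Summing over $\alpha$ and using $\sum_{\alpha\in A_j}p_\alpha\le J$ gives \eqref{cb}. In the same way, the sum in \eqref{ca} is bounded both by $(2J)^l$ and by $N^{Cl}e^{-\lambda(n-j_1)}$, and the same interpolation applies.
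\end{proof}

\begin{lemma}\label{ver}
For every sufficiently large constant $C_0$, the pair $(\xi,x_n)$ satisfies \textup{(G1)--(G3)}.
\end{lemma}

\begin{proof}
Take $C_0$ so large that $\delta=1/(C_0\ell^2)$ satisfies $\epsilon:=e^{C_1J\delta}-1\le\kappa/4$. Put $\tau_0=1$ and $\tau_r=\epsilon e^{-3\kappa r}$ for $r\ge1$. Then
\begin{equation}\label{tau}
\sum_{r\ge0}\tau_re^{\kappa r}\le1+\frac\epsilon{2\kappa}\le2.
\end{equation}
For an integer interval $[i,i']\subset[0,n)$, let $z_{[i,i']}=\sum t^{[\bw]}c(\bw)$, where the sum is over the chains with first time $i$ and last time $i'$.

We sum the bounds of Lemma~\ref{chain} over shapes. Each endpoint contributes the factor $\sum_{l\ge1}(C_1J\delta)^l/l!=\epsilon$. Each interior time, which may be absent from the chain, contributes $1+\epsilon\le e^\kappa$. If we differentiate in $t_\alpha$ with $\alpha\in A_j$, then time $j$ instead contributes $\sum_{l\ge1}l\,C_1^l(J\delta)^{l-1}p_\alpha/l!=C_1(1+\epsilon)p_\alpha$. Hence
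\begin{equation}\label{z}
\|z_{[i,i+r]}\|\le\epsilon\tau_r,\qquad\|\partial_\alpha z_{[j-r,j+r']}\|\le2C_1p_\alpha\tau_r\tau_{r'}\qquad(r,r'\ge0,\ \alpha\in A_j).
\end{equation}

Let $\Xi_{i,j}=\E\exp(\sum_{i\le i'<j}\sum_{\alpha\in A_{i'}}t_\alpha\xi_\alpha)$, so that $\Xi=\Xi_{0,n}$ and $\Xi_{i,i}=1$. Expand the exponential as $1+\sum_\bw t^{[\bw]}\xi_{w_1}\cdots\xi_{w_k}$. In \eqref{prod}, write each operator $L$ between two words as the corresponding $Q$ plus the integral. Each choice of the integral cuts the chain in two. We obtain
\begin{equation}\label{poly}
\Xi_{i,j}=\sum_{\mathcal I}\prod_{I\in\mathcal I}z_I,
\end{equation}
where $\mathcal I$ runs over the families of disjoint intervals in $[i,j)$, including the empty family. All series converge absolutely in $\mathcal A$.

\emph{Ratios.} We claim that, for $i<j$, the series $\Xi_{i,j}$ is invertible and
\begin{equation}\label{ratio}
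\|\Xi_{i,j-1}/\Xi_{i,j}\|\le e^\kappa,\qquad\|\Xi_{i+1,j}/\Xi_{i,j}\|\le e^\kappa.
\end{equation}
By \eqref{poly}, $\Xi_{i,j}=\Xi_{i,j-1}+\sum_{r=0}^{j-1-i}z_{[j-1-r,j-1]}\Xi_{i,j-1-r}$. If the claim holds for shorter intervals, then \eqref{tau} and \eqref{z} give
\[
\|\Xi_{i,j}/\Xi_{i,j-1}-1\|\le\epsilon\sum_r\tau_re^{\kappa r}\le\kappa/2.
\]
Since $(1-\kappa/2)^{-1}\le e^\kappa$, invertibility and the first bound follow by induction. The second bound is obtained in the same way from the left endpoint.

\emph{Condition (G1).} Let $\alpha\in A_j$. By \eqref{poly},
\[
\Xi=\Xi_{0,j}\Xi_{j,n}+\sum_{i<j\le i'}z_{[i,i']}\Xi_{0,i}\Xi_{i'+1,n}.
\]
At most $r$ intervals in this sum have $i'-i=r$. So \eqref{z} and \eqref{ratio} give
\[
\Big\|\frac{\Xi}{\Xi_{0,j}\Xi_{j,n}}-1\Big\|\le\sum_{r\ge1}r\epsilon\tau_re^{\kappa(r+1)}\le\frac{e\,\epsilon^2}{4\kappa^2}\le\frac12,
\]
and thus $\|\Xi_{0,j}\Xi_{j,n}/\Xi\|\le2$. Differentiating \eqref{poly} yields
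\[
\partial_\alpha\Xi=\sum_{r,r'\ge0}\partial_\alpha z_{[j-r,j+r']}\,\Xi_{0,j-r}\,\Xi_{j+r'+1,n},
\]
where only intervals inside $[0,n)$ occur. Consequently,
\[
\|\partial_\alpha\Xi/\Xi\|\le4C_1p_\alpha\sum_{r,r'}\tau_r\tau_{r'}e^{\kappa(r+r'+1)}\le16eC_1p_\alpha.
\]

\emph{Condition (G2).} Let $\alpha\in A_j$. By Lemma~\ref{sym}, the sum in (G2) is at most
\[
\sum_i\sum_{\beta\in A_i}\big(|\E\xi_\alpha\xi_\beta^2|+2|\E\xi_\alpha^2\xi_\beta|\big).
\]
By \eqref{basic}, the inner sum is at most $3Jp_\alpha$. Each expectation is a covariance, since one of its two factors is centered. For $i\ne j$ it therefore equals $c(\bw)$ for a chain of two words of total length $3$. By Lemma~\ref{Pw}, \eqref{seq} and \eqref{basic}, the inner sum is then also at most $N^Ce^{-\lambda|i-j|}p_\alpha$. Summing the smaller of the two bounds over $i$ gives at most $CJ\ell p_\alpha\le C\ell^2p_\alpha$.

\emph{Condition (G3).} Decompose also the last operator $L_{j_k+1,n}$ in \eqref{prod}. This gives
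\[
\E[e^{t\cdot\xi}\mid x_n]=\Xi+\sum_{i<n-n_*}\Xi_{0,i}H_i,\qquad H_i=\sum_{\bw:\,j_1=i}t^{[\bw]}(Q_{j_k+1,n}h_\bw)(x_n).
\]
Summing \eqref{ca} over shapes, we get $\|H_i\|\le\tau_{n-i}$ almost surely. By \eqref{ratio}, the norm in (G3) is at most $\sum_{r>n_*}\tau_re^{\kappa r}\le e^{-2\kappa n_*}\le N^{-4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PF}]
For an interval $I$ and $1\le i\le d$, define $u^{I,i}\in\R^A$ by $u^{I,i}_\alpha=b_\alpha^i$ if $\alpha\in\bigcup_{j\in I}A_j$, and $u^{I,i}_\alpha=0$ otherwise. Let $D=\lfloor\log_2N\rfloor+1$, and let $\mathcal D$ be the family of dyadic intervals of lengths $1,2,\dots,2^{D-1}$. Every time belongs to $D$ members of $\mathcal D$, and $|b_\alpha|\le2$. So
\[
B_0=\frac1{4D}\sum_{I\in\mathcal D}\sum_{i=1}^du^{I,i}(u^{I,i})^T
\]
has diagonal entries at most $1$. Each $[0,k)$ with $k\le n$ is a disjoint union of at most $D$ members of $\mathcal D$. By the Cauchy--Schwarz inequality, the vectors $u=u^{[0,k),i}/(2D)$ satisfy $uu^T\le B_0$.

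By Lemmas~\ref{sym} and~\ref{ver}, Proposition~\ref{PG} applies; it is not needed if $A=\emptyset$. We obtain a Gaussian vector $G$, independent of $x_n$, such that $\hat Z_j=\sum_{\alpha\in A_j}b_\alpha G_\alpha$ satisfies
\[
\Prob\Big(\max_{k\le n}\Big|\sum_{j<k}(\hat m_j-\hat Z_j)\Big|>C\ell^5\Big)\le CN^{-4}.
\]
Sample $(Z_j)$ given $G$ so that $(G,(Z_j))$ is centered Gaussian with the covariance of $(\xi,(m_j))$. The $Z_j$ are then independent and have the required laws, and $(Z_j)$ is independent of $x_n$.

By Lemma~\ref{sym} and $|m_j|\le2$, the variable $\sum_{j<n}|m_j-\hat m_j|$ has $L^2$ norm at most $C\ell^2$, and it exceeds $2n_*+1$ with probability at most $CN^{-6}$. The Gaussian vectors $\sum_{j<k}(Z_j-\hat Z_j)$ therefore have $L^2$ norm at most $C\ell^2$. So they are all bounded by $C\ell^{5/2}$ outside an event of probability $N^{-4}$. The triangle inequality completes the proof.
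\end{proof}

\subsection{Completing the proof of Theorem~\ref{TM}}
Fix $\omega$ such that \eqref{dec} holds, and the series in \eqref{chi} converges in $BV$, along its whole orbit. We write the index $j$ in place of $\sigma^j\omega$, and put $x_j=T_\omega^jx_0$, where $x_0$ has law $\mu_\omega$. By \eqref{chi}, $L_j\phi_j=\chi_{j+1}$. Hence $m_j=\phi_j(x_j)-L_j\phi_j(x_{j+1})$ has covariance $\Sigma_j^2$, and
\begin{equation}\label{gordin}
S_n^\omega+\chi_0(x_0)=\sum_{j<n}m_j+\chi_n(x_n).
\end{equation}
Proposition~\ref{PF} needs a polynomial bound on $K_j$, which we do not have. We will skip the times at which $K_j$ is large, since $\psi_j$ is negligible there. The following lemma does not assume \eqref{scal}, and it will be used again in Section~\ref{S3}.

\begin{lemma}\label{glue}
Let $0=n_0<n_1<\cdots$ be integers. Let $a_r\ge1$ and $N^{(r)}\ge\max(n_{r+1},N_0,1+C_{\var})$ be such that
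\[
\max_{n_r\le j<n_{r+1}}\|\phi_j\|_\infty\le a_r,\qquad\sum_{n_r\le j<n_{r+1}}\big(K_j\|\psi_j\|_{BV}+\|\phi_j\|_{BV}\big)\le N^{(r)}.
\]
Then there are independent $Z_j\sim\mathcal N(0,\Sigma_j^2)$, $j\ge0$, on $X\times[0,1]$ such that the variables $E_r=\max_{n_r\le k\le n_{r+1}}|\sum_{n_r\le j<k}(m_j-Z_j)|$ satisfy
\[
\Prob\big(E_r>Ca_r\log^5N^{(r)}\big)\le C(N^{(r)})^{-4},\qquad\|E_r\|_{L^2}\le Ca_r\log^5N^{(r)},
\]
with $C=C(d,\lambda,C_{\var})$.
\end{lemma}

\begin{proof}
Fix $r$, and write $a=a_r$ and $N=N^{(r)}$. Call $j\in[n_r,n_{r+1})$ \emph{bad} if $K_j>N$. By hypothesis,
\begin{equation}\label{bad}
\sum_{j\text{ bad}}\|\psi_j\|_\infty\le C_{\var}.
\end{equation}
Let $j_0<\dots<j_{R-1}$ be the other times of the block, and put $j_R=n_{r+1}$. Consider the sequence $x_{j_0},\dots,x_{j_R}$ with the observables $\phi_{j_i}/a$. It satisfies \eqref{seq}: this follows from \eqref{dec}, and for the operator $Q$ from $j_R$ to itself it follows from $N\ge1+C_{\var}$. Put
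\[
m_i'=\phi_{j_i}(x_{j_i})-L_{j_i,j_{i+1}}\phi_{j_i}(x_{j_{i+1}}),\qquad0\le i<R.
\]
Proposition~\ref{PF} gives independent $Z_i'\sim\mathcal N(0,\Cov m_i')$, jointly independent of $x_{n_{r+1}}$. Their partial sums are within $Ca\ell^5$ of those of $(m_i')$ outside an event of probability $CN^{-4}$. If $R=0$, both families are empty.

For $i<k$ we have $\chi_k=L_{i,k}\phi_i+\sum_{i<j<k}L_{j,k}\psi_j$, and hence
\[
\sum_{i\le j<k}m_j=\phi_i(x_i)-L_{i,k}\phi_i(x_k)+\sum_{i<j<k}\big(\psi_j(x_j)-L_{j,k}\psi_j(x_k)\big).
\]
Cut $[n_r,k)$ at the times $j_i$, and apply this identity to each piece. All interior times of the pieces are bad, and all but at most two pieces have the form $[j_i,j_{i+1})$. By \eqref{bad},
\begin{equation}\label{skip}
\Big\|\sum_{n_r\le j<k}m_j-\sum_{0\le i<R:\ j_{i+1}\le k}m_i'\Big\|_\infty\le4a+2C_{\var}\qquad(n_r\le k\le n_{r+1}).
\end{equation}
Sample $\mathbf Z_r=(Z_j)_{n_r\le j<n_{r+1}}$ given $(Z_i')$ so that the two families are jointly centered Gaussian with the covariance of $((m_j),(m_i'))$. The Gaussian counterparts of the differences in \eqref{skip} have $L^2$ norm at most $Ca$. So they are all at most $Ca\sqrt\ell$ outside an event of probability $N^{-4}$. This proves the tail bound for $E_r$.

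Trivially $\|E_r\|_{L^4}\le CaN$. By H\"older's inequality, the exceptional event contributes at most $Ca$ to $\|E_r\|_{L^2}$, which gives the $L^2$ bound.

It remains to put the blocks together. We have constructed $\mathbf Z_r$ as a function of $x_{n_r}$ and of an auxiliary uniform variable $\upsilon_r$, and $\mathbf Z_r$ is independent of $x_{n_{r+1}}$. Realize $\upsilon_0,\upsilon_1,\ldots$ as independent functions on $[0,1]$. Then $(\upsilon_i)_{i>r}$ is independent of $(\mathbf Z_r,x_{n_{r+1}})$. So $\mathbf Z_r$ is independent of $(x_{n_{r+1}},(\upsilon_i)_{i>r})$, and this pair determines all later blocks. The blocks are therefore mutually independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TM}]
By \eqref{dec} and \eqref{scal}, the $BV$ norms of $\psi_j$, $\chi_j$ and $\phi_j$ are at most $M/(1-e^{-\lambda})$.

Take covariances in \eqref{gordin}. The terms on the right are uncorrelated, so that side gives $\sum_{j<n}\Sigma_j^2+O(1)$. The left side gives $\Cov(S_n^\omega)+O(K(\omega))$, because
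\[
\big|\E[\chi_0(x_0)\psi_j(x_j)^T]\big|=\Big|\int(L_\omega^j\chi_0)\psi_j^T\,d\mu_j\Big|\le CK(\omega)e^{-\lambda j}.
\]
Together with Birkhoff's theorem, this proves the first assertion.

For the second, apply Lemma~\ref{glue} with $n_r=2^{2^r}$ for $r\ge1$, with a constant $a_r$, and with $N^{(r)}=Cn_{r+1}$. We get $\|E_r\|_{L^2}\le C\,32^r$. By the Borel--Cantelli lemma, almost surely $E_r\le C\,32^r$ for all large $r$. For $n_r\le n<n_{r+1}$, identity \eqref{gordin} gives $\Delta_n\le C+\sum_{i\le r}E_i$. Since $\sum_{i\le r}32^i\le C\log^5n$ for such $n\ge2$, both estimates follow.
\end{proof}

\section{An almost sure invariance principle under a moment condition}\label{S3}
In Proposition~\ref{PF}, the $BV$ norms and the mixing constant affect the error only through their logarithms. This allows us to weaken \eqref{scal} considerably.

\begin{theorem}\label{TB}
Consider an exponentially mixing cocycle and a centered observable $\psi\colon\Omega\times X\to\R^d$. Suppose that for some $q>0$ and $2<p\le\infty$,
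\[
K(\omega)\|\psi_\omega\|_{BV}\le\Psi(\omega)\ \text{ with }\ \Psi\in L^q(\mathbb P),\qquad\text{and}\qquad\omega\mapsto\|\psi_\omega\|_\infty\ \text{ is in }L^p(\mathbb P).
\]
Then $\Sigma^2_\omega$ is integrable, and the following holds for $\mathbb P$-a.e.\ $\omega$.
\begin{enumerate}
\item The matrices $\frac1n\Cov(S_n^\omega)$ converge to $\int\Sigma^2_\omega\,d\mathbb P$.
\item There are independent $Z_j\sim\mathcal N(0,\Sigma^2_{\sigma^j\omega})$ on $X\times[0,1]$ for which the error \eqref{Delta} satisfies
\[
\Delta_n=O(n^{1/p}\log^6n)\quad\text{almost surely and in }L^2.
\]
In particular, the rate is $O(\log^6n)$ when $p=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof constants may depend on $\omega$. By the Borel--Cantelli lemma, $\Psi(\sigma^j\omega)\le C(1+|j|)^{1/q}$ and $\|\psi_j\|_\infty\le C(1+|j|)^{1/p}$ for all $j\in\Z$. By \eqref{dec}, for $j\ge0$,
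\[
\|\phi_j\|_{BV}\le\sum_{k\ge0}e^{-\lambda k}\Psi(\sigma^{j-k}\omega)\le C(1+j)^{1/q}.
\]
The terms with $k>(\lambda q)^{-1}\log(j+2)$ contribute $O(1)$ to this sum. For the other terms we use that $L_\omega^k$ is a contraction of $L^\infty$. This gives
\begin{equation}\label{sup}
\|\phi_j\|_\infty+\|\chi_j\|_\infty\le C(j+2)^{1/p}\log(j+2).
\end{equation}
Lemma~\ref{glue} thus applies with $a_r=Cn_{r+1}^{1/p}\log n_{r+1}$ and $N^{(r)}=Cn_{r+1}^{1+1/q}$. For $r\ge1$ we take $n_r=2^r$ if $p<\infty$, and $n_r=2^{2^r}$ if $p=\infty$. In both cases $\sum_{i\le r}a_i\log^5N^{(i)}\le Cn_r^{1/p}\log^6n_r$ for $r\ge1$. The second assertion now follows from \eqref{gordin} and \eqref{sup}, as in the proof of Theorem~\ref{TM}.

For the first assertion, choose $\epsilon\in(0,1)$ with $(1-\epsilon)/p+\epsilon/q\le1/2$. We have
\[
\|L_\omega^k\psi_\omega\|_\infty\le\|\psi_\omega\|_\infty^{1-\epsilon}\big(C_{\var}\Psi(\omega)\big)^\epsilon e^{-\epsilon\lambda k}.
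\]
By H\"older's inequality and the invariance of $\mathbb P$, the function $\omega\mapsto\|\phi_\omega\|_\infty$ is in $L^2(\mathbb P)$. Hence $\Sigma_\omega^2$ is integrable. By \eqref{gordin} and \eqref{sup}, $\|S_n^\omega-\sum_{j<n}m_j\|_\infty=o(\sqrt n)$. Birkhoff's theorem completes the proof.
\end{proof}

\begin{example}
Suppose that $K\in L^q(\mathbb P)$ for some $q>0$; sufficient conditions are discussed in \cite[Appendix B]{DHS}. Then Theorem~\ref{TB} gives the rate $O(\log^6n)$ for $\psi_\omega=f-\int f\,d\mu_\omega$, for every $f\colon X\to\R^d$ with coordinates in $BV$.

For a concrete case, taken from the same appendix, choose between the doubling map and the identity of $[0,1]$ by fair coin tosses. Let $D_n(\omega)$ be the number of doubling maps among the first $n$. Each of them contracts the variation by a factor $1/2$, so \eqref{dec} holds with $K=2\sup_{n\ge0}2^{-D_n}e^{\lambda n}$. This $K$ is unbounded, so \eqref{scal} fails for every nonconstant $f$. But $K$ is integrable when $e^\lambda<4/3$.
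\end{example}

\section{Appendix A: lower bounds for the rate}
Let every $T_\omega$ be the doubling map of $[0,1]$, so that $K$ can be taken constant. Let $f=\one_{[0,1/2)}-\one_{[1/2,1)}$. The variables $f(x_j)$ are independent fair signs. In both examples below, $(Z_j)$ is an arbitrary sequence of independent centered Gaussian variables, coupled with $x_0$ in any way.

\paragraph{No rate $o(\log n)$.}
We recall the classical argument of Erd\H os--R\'enyi type (compare \cite{KMT}). Take $\psi_\omega=f$, and suppose that $\Delta_n=o(\log n)$ almost surely. By the central limit theorem, $\sum_{j<n}\E Z_j^2\sim n$. Cut $[0,n)$ into $\lceil n/w\rceil$ intervals of length at most $w=\lceil(\log n)/20\rceil$. With probability tending to $1$, the sum of the $Z_j$ over each of these intervals has modulus at most $2w$.

For large $n$, the intervals on which this sum has variance at least $w/2$ carry total variance at least $n/3$. So either one of them has variance at least $\sqrt n/3$, or there are at least $\sqrt n$ of them. In the second case the corresponding sums exceed $2w$ in modulus independently, each with probability at least $e^{-5w}\ge e^{-5}n^{-1/4}$. In both cases, the probability that all sums have modulus at most $2w$ tends to $0$. This is a contradiction.

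\paragraph{The exponent $1/p$ cannot be lowered.}
Let $2<p<p'<\infty$ and $\psi_\omega=a(\omega)f$, where the $a_j=a(\sigma^j\omega)$ are i.i.d.\ with $\mathbb P(a>t)=t^{-p'}$ for $t\ge1$. The hypotheses of Theorem~\ref{TB} hold. For $\mathbb P$-a.e.\ $\omega$ we have $a_j\ge j^{1/p'}$ for infinitely many $j$.

Whatever the variance of $Z_j$, the event $\{|Z_j|\notin[a_j/2,3a_j/2]\}$ has probability bounded below by a positive absolute constant. These events are independent. Hence, almost surely, $|a_jf(x_j)-Z_j|\ge j^{1/p'}/2$ infinitely often, and $\Delta_n$ is not $o(n^{1/p'})$. Since $p'>p$ is arbitrary, no exponent smaller than $1/p$ is possible in Theorem~\ref{TB}.

\end{document}
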